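\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\newtheorem{corollarylet}[theoremlet]{Corollary}
\newtheorem{definitionlet}[theoremlet]{Definition}
\newtheorem*{question}{$C^{0}$ Finiteness Question}
\newtheorem*{AFT}{Approximable Finiteness Theorem}
\newtheorem*{HAT}{Homotopy Approximation Theorem}
\theoremstyle{remark}
\newtheorem*{remarknonum}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}_{\omega}^{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

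\title{Smooth Finiteness and $C^{0}$ Bounds in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the closed Riemannian $n$--manifolds of bounded diameter that have
smooth charts which, along with their inverses, obey a fixed modulus of
continuity. For $n\neq 4$ they fall into finitely many diffeomorphism types.
The $C^{0}$ Finiteness Question asks whether this is also true for $n=4$.

We prove that the homotopy $4$--spheres in such a class have finitely many
diffeomorphism types once a point is deleted. The same holds for the simply
connected spin manifolds after a single connected sum with $S^{2}\times S^{2}$.
The point can be restored if and only if there are only finitely many
invertible homotopy $4$--spheres, which the smooth Schoenflies Conjecture
would imply. We also obtain a weaker finiteness theorem with no topological
hypothesis.
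\end{abstract}

\maketitle

Fix $D>0$ and a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with
$\lim_{t\to0}\omega(t)=0$. We write $\M(n)$ for the collection of closed,
connected Riemannian $n$--manifolds $M$ of diameter $\leq D$ in which every
point is the center $\varphi(0)$ of a smooth embedding $\varphi$ of the closed
unit ball of $\R^{n}$ that satisfies
\begin{equation*}
\begin{array}{rcl}
\dist(\varphi(x),\varphi(y)) & \leq & \omega(|x-y|)\quad\text{and}\\[2pt]
|x-y| & \leq & \omega\bigl(\dist(\varphi(x),\varphi(y))\bigr).
\end{array}
\end{equation*}
The basic example is $\omega(t)=Lt$. It amounts to upper and lower bounds for
the matrix of the metric in charts of a definite size, with no condition on its
derivatives or its oscillation.

Two-sided curvature bounds, together with bounds on volume and diameter, put a
manifold in such a class. They also control derivatives of the transition maps,
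and Cheeger's Finiteness Theorem is proved by gluing maps that are
$C^{1}$--close (\cite{Ch}). Maps that are only $C^{0}$--close can still be glued
topologically. Thus, by the argument of Cheeger and Kister, $\M(n)$ has
finitely many homeomorphism types (\cite{CK}, cf.\ \cite{GPW}). If $n\neq4$, it
then has finitely many diffeomorphism types (\cite{KS}, \cite{Moi}). A closed
$4$--manifold can have infinitely many smooth structures, so one is left with
the following.

\begin{question}
Does $\M(4)$ contain only finitely many diffeomorphism types?
\end{question}

To our knowledge this is open even for linear $\omega$. Smooth finiteness in
dimension four is known when the charts are nearly isometric (cf.\ \cite{Shi}),
and under various curvature hypotheses (\cite{AC}, \cite{CN}, \cite{PW}). For
$\M(4)$ itself, the best result we know comes from gauge theory. Sullivan's
deformation theory gives finitely many bi-Lipschitz types (\cite{Sul}), and
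Donaldson and Sullivan showed that Donaldson's invariants depend only on the
bi-Lipschitz type (\cite{DS}).

Those invariants carry no information about homotopy spheres, or about
manifolds that have been stabilized with $S^{2}\times S^{2}$. Our main theorem
concerns these two cases.

\begin{theoremlet}\label{main}
For every $\omega$ and $D$, each of the following families contains only
finitely many diffeomorphism types.
\begin{enumerate}
\item The manifolds $M\setminus\{\mathrm{pt}\}$, where $M\in\M(4)$ is a
homotopy sphere.
\item The manifolds $\bigl(M\#(S^{2}\times S^{2})\bigr)\setminus
\{\mathrm{pt}\}$, where $M\in\M(4)$ is simply connected and spin.
\end{enumerate}
\end{theoremlet}

The role of the deleted point can be described exactly. A closed, oriented
$4$--manifold $\Sigma$ is \emph{invertible} if $\Sigma\#\Sigma'$ is
diffeomorphic to $S^{4}$ for some $\Sigma'$. Invertible manifolds are homotopy
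spheres, and their oriented diffeomorphism classes form a group $\mathcal{I}$.
The smooth four-dimensional Schoenflies Conjecture says that $\mathcal{I}$ is
trivial.

\begin{theoremlet}\label{sharp}
If $\mathcal{I}$ is finite, then both parts of Theorem \ref{main} hold without
deleting a point. If $\mathcal{I}$ is infinite, then some $\M(4)$ contains
infinitely many pairwise nondiffeomorphic homotopy spheres.
\end{theoremlet}

Exotic $4$--spheres have recently been proposed (see \cite{Cond} for a
discussion). Nothing in this paper depends on them.

With no hypothesis on the topology, we can still control every part of the
manifold that is homotopically trivial.

\begin{theoremlet}\label{general}
$\M(4)$ is a finite union of subclasses with the following property. If $M$ and
$M'$ are in the same subclass, then a compact $4$--manifold with boundary has a
null-homotopic smooth embedding in $M$ if and only if it has one in $M'$.
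\end{theoremlet}

Let $M^{\circ}$ be the complement of an open ball in $M$. If $M$ is oriented
and simply connected and $\kappa\subset\partial M^{\circ}$ is a knot, let
$g_{M}(\kappa)$ be the least genus of a smooth, oriented surface in $M^{\circ}$
that is bounded by $\kappa$ and is trivial in
$H_{2}(M^{\circ},\partial M^{\circ})$. Manolescu, Marengon, and Piccirillo showed
that $g_{M}$ can distinguish homeomorphic manifolds (\cite{MMP}).

\begin{corollarylet}\label{slice}
Only finitely many functions $g_{M}$ arise from the oriented, simply connected
members of $\M(4)$.
\end{corollarylet}

To prove these results we glue in a category that lies between the smooth and
the topological ones.

\begin{definitionlet}
Let $h:M\to M'$ be a topological embedding between smooth $n$--manifolds. We
call $h$ \emph{approximable near} a compact set $K$ if there is an open set
$O\supset K$ so that $h|_{O}$ is a limit of smooth embeddings $O\to M'$,
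uniformly on compact sets. We call $h$ \emph{locally approximable} if it is
approximable near each point.
\end{definitionlet}

Outside of dimension four, every embedding is locally approximable
(\cite{Moi}, \cite{KS}, cf.\ \cite{Mu}). The next two results show that the
condition is weak enough to survive $C^{0}$ gluing and strong enough to
transport smooth submanifolds. Both hold in all dimensions.

\begin{AFT}
\emph{(AFT)} Up to locally approximable homeomorphism, $\M(n)$ contains only
finitely many manifolds.
\end{AFT}

\begin{HAT}
\emph{(HAT)} Let $h:M\to M'$ be a locally approximable homeomorphism of
connected smooth $n$--manifolds, and let $K\neq M$ be a compact, smooth,
codimension zero submanifold of $M$. Suppose that the inclusion of $K$ is
homotopic to a map into a compact set near which $h$ is approximable. Then $h$
is approximable near $K$. In particular, this is so if the inclusion is
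null-homotopic.
\end{HAT}

Theorem \ref{general} follows at once. Take the subclasses to be the classes of
the AFT, and note that a sufficiently good approximation of $h|_{K}$ is
homotopic to $h|_{K}$.

For Corollary \ref{slice}, let $h:M\to M'$ be a locally approximable
homeomorphism that preserves orientation, and let $F\subset M^{\circ}$ realize
$g_{M}(\kappa)$. Let $K$ be the union of the deleted ball with a tubular
neighborhood of $F$. Then $K$ has the homotopy type of a closed surface whose
fundamental class vanishes in $H_{2}(M)=\pi_{2}(M)$, so its inclusion is
null-homotopic. The HAT produces a null-homotopic copy of $K$ in $M'$ with the
same orientation. Hence $g_{M'}(\kappa)\leq g_{M}(\kappa)$, and equality holds
by symmetry.

For Theorem \ref{main} we combine the AFT with the following rigidity
statement.

\begin{theoremlet}\label{rigid}
Let $M$ be either a homotopy $4$--sphere or $N\#(S^{2}\times S^{2})$, where $N$
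is closed, simply connected, and spin. If there is a locally approximable
homeomorphism $h:M\to M'$, then $M'$ is diffeomorphic to $M\#\Sigma$ for some
$\Sigma\in\mathcal{I}$. Consequently, $M'\setminus\{\mathrm{pt}\}$ is
diffeomorphic to $M\setminus\{\mathrm{pt}\}$.
\end{theoremlet}

The last sentence follows from Mazur's theorem that
$\Sigma\setminus\{\mathrm{pt}\}$ is diffeomorphic to $\R^{4}$ for all
$\Sigma\in\mathcal{I}$ (\cite{Maz}).

Here is the proof when $M$ is a homotopy sphere. Take a closed ball
$B\subset M$ so small that $h(B)$ lies in an open set $U\subset M'$ that is
diffeomorphic to $\R^{4}$. Since $M^{\circ}=M\setminus\inte B$ is contractible,
the HAT gives smooth embeddings $f_{i}$ that converge to $h$ near $M^{\circ}$.
The compact set $M'\setminus U$ lies in $h(\inte M^{\circ})$, so it lies in
$f_{i}(\inte M^{\circ})$ for large $i$. Thus
$M'\setminus f_{i}(\inte M^{\circ})$ is a compact smooth submanifold of $U$
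bounded by a $3$--sphere. Capping it with a ball gives an invertible $\Sigma$
with $M'=M\#\Sigma$. So Part 1 of Theorem \ref{main} follows from the AFT and
the HAT.

The remaining steps are distributed as follows.

\bigskip
\noindent
\begin{tabular}{|l|p{8.2cm}|}
\hline
\textbf{Proposition \ref{regular}} & shows that approximability is preserved
under regular homotopy. This gives the HAT.\\ \hline
\textbf{Lemma \ref{extension}} & extends locally approximable embeddings that
are close to the identity. This gives the AFT.\\ \hline
\textbf{Proposition \ref{step}} & uses a sphere of square zero to supply a
$2$--handle that the HAT cannot transport. This gives the rest of Theorem
\ref{rigid}.\\ \hline
\textbf{Proposition \ref{invertible}} & puts all of $\mathcal{I}$ into a single
class $\M(4)$.\\ \hline
\end{tabular}
\bigskip

We prove the HAT in Section \ref{sec HAT} and the AFT in Section \ref{sec AFT}.
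Section \ref{sec spin} finishes Theorems \ref{main} and \ref{rigid}, and Section
\ref{sec inv} proves Theorem \ref{sharp}. Lemma \ref{extension} adapts a
classical argument, so its proof is postponed to Appendix A (Section
\ref{appA}). Appendix B (Section \ref{appB}) records our notation and the
standard facts that we quote.

\begin{remarknonum}
Several of our methods are classical. The outline of the proof of the AFT is
that of \cite{CK}. Appendix A follows the proof that homeomorphism groups are
locally contractible (\cite{Cern}, \cite{Kir}, \cite{EK}), with Edwards'
wrapping construction (see \cite{Sie}) in place of an immersed punctured torus.
Studying smooth structures by pulling them back along immersions goes back to
Lashof (\cite{Las}). Section \ref{sec spin} uses Norman's trick (\cite{Nor}), and
Section \ref{sec inv} uses a finite form of Mazur's swindle.
\end{remarknonum}

\begin{remarknonum}
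We do not answer the $C^{0}$ Finiteness Question for all $4$--manifolds. The HAT
gives no information near an essential loop or $2$--sphere, and our way around
this requires $H_{2}$ to be generated by embedded spheres of square zero. For
manifolds not covered by Theorem \ref{rigid}, we do not know whether a locally
approximable homeomorphism forces the punctured manifolds to be diffeomorphic.
\end{remarknonum}

\section{Locally Approximable Homeomorphisms}\label{sec HAT}

In the first subsection we show that a locally approximable homeomorphism
carries smooth isotopies to limits of diffeomorphisms. In the second we combine
this with immersion theory to prove the HAT.

\subsection{Composition and Conjugation}

Fact \ref{F inverse} of Appendix B immediately gives the following.

\begin{lemma}\label{pseudo}
Suppose that $h$ is approximable near $K$ and $h'$ is approximable near $h(K)$.
Then $h'\circ h$ is approximable near $K$, and $h^{-1}$ is approximable near
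$h(K)$. In particular, compositions and inverses of locally approximable
embeddings are locally approximable.
\end{lemma}

\begin{lemma}\label{conj}
\emph{(Conjugation Lemma)} Let $h:M\to M'$ be a locally approximable
homeomorphism, and let $\theta$ be the final map of a compactly supported smooth
isotopy of $M$. Then $h\theta h^{-1}$ is a uniform limit of diffeomorphisms of
$M'$ that are supported in a common compact set.
\end{lemma}

\begin{proof}
The conclusion is preserved under composition. So by Fact \ref{F frag}, we may
assume that the support $K$ of $\theta$ lies in an open set $O$ on which $h$ is
the limit of smooth embeddings $f_{i}$. Extend $f_{i}\theta f_{i}^{-1}$ by the
identity to a diffeomorphism $\theta_{i}$ of $M'$.

Let $K'\subset h(O)$ be a compact neighborhood of $h(K)$. By Fact
\ref{F inverse}, we have $f_{i}(K)\subset K'\subset f_{i}(O)$ for large $i$, and
$\theta_{i}\to h\theta h^{-1}$ uniformly on $K'$. Outside of $K'$ both maps are
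the identity.
\end{proof}

\subsection{Pulling Back by Immersions}

Fix a locally approximable homeomorphism $h:M\to M'$ of $n$--manifolds. Given a
smooth $n$--manifold $P$ and a smooth immersion $\iota:P\to M$, we let
$P_{\iota}$ be the topological manifold $P$ with the smooth structure that makes
\begin{equation*}
h\circ\iota:P_{\iota}\longrightarrow M'
\end{equation*}
a local diffeomorphism. In suitable local coordinates, $\id:P\to P_{\iota}$ is
$h$, so it is locally approximable. By Lemma \ref{pseudo}, so is
$\id:P_{\iota}\to P_{\iota'}$ for any two immersions $\iota$ and $\iota'$.

\begin{lemma}\label{lift}
Let $K\subset P$ be compact. If $h$ is approximable near $\iota(K)$, then
$\id:P\to P_{\iota}$ is approximable near $K$.
\end{lemma}

\begin{proof}
Let $f_{i}$ be smooth embeddings that converge to $h$ on a neighborhood of
$\iota(\bar O)$, where $O$ is a precompact neighborhood of $K$. Fix a metric on
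$P$ and an $r>0$ so that $\iota$ is injective on $B(x,3r)$ for all
$x\in\bar O$. For large $i$ and all $x\in O$, there is a unique
$\tilde f_{i}(x)\in B(x,r)$ with
\begin{equation*}
h\iota(\tilde f_{i}(x))=f_{i}\iota(x).
\end{equation*}
The maps $\tilde f_{i}:O\to P_{\iota}$ converge to the inclusion and are local
diffeomorphisms. If $\tilde f_{i}(x)=\tilde f_{i}(y)$, then $\dist(x,y)<2r$ and
$\iota(x)=\iota(y)$, so $x=y$.
\end{proof}

\begin{proposition}\label{regular}
If $\iota_{t}:P\to M$, $t\in[0,1]$, is a regular homotopy, then
$\id:P_{\iota_{0}}\to P_{\iota_{1}}$ is approximable near every compact
$K\subset P$.
\end{proposition}

\begin{proof}
Write $t\sim s$ if $\id:P_{\iota_{t}}\to P_{\iota_{s}}$ is approximable near
$K$. By Lemma \ref{pseudo}, this is an equivalence relation on $[0,1]$, so it
suffices to show that its classes are open.

Fix $s$ and a precompact neighborhood $O$ of $K$. For $t$ close to $s$, the
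Inverse Function Theorem gives an embedding $e_{t}:O\to P$ with
\begin{equation}\label{lift eqn}
\iota_{s}\circ e_{t}=\iota_{t},
\end{equation}
and $e_{t}$ tends to the inclusion in the $C^{1}$--topology as $t\to s$. So for
$t$ close enough to $s$, $e_{t}$ agrees near $K$ with the final map $\theta$ of
a compactly supported smooth isotopy of $P$.

Apply the Conjugation Lemma to $\id:P\to P_{\iota_{s}}$. It gives
diffeomorphisms $\theta_{i}$ of $P_{\iota_{s}}$ that converge to $\theta^{-1}$.
By \eqref{lift eqn}, $e_{t}$ is also a smooth embedding of the open set
$O\subset P_{\iota_{t}}$ into $P_{\iota_{s}}$. Hence so is
$\theta_{i}\circ e_{t}$, and these maps converge to the identity near $K$. Thus
$t\sim s$.
\end{proof}

\begin{proof}[Proof of the HAT]
Let $P$ be the union of $K$ with an open outer collar, and let
$\iota_{0}:P\to M$ be the inclusion. No component of $P$ is compact. By
hypothesis, $\iota_{0}$ is homotopic to a map into an open set $O$ on which $h$
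is a limit of smooth embeddings. Cover this homotopy by fiberwise isomorphisms
$TP\to TM$, starting with $d\iota_{0}$.

By Fact \ref{F imm}, applied with target $O$, the final bundle map is homotopic
to the differential of an immersion $\iota_{1}:P\to O$. By the same fact,
applied with target $M$, the immersions $\iota_{0}$ and $\iota_{1}$ are
regularly homotopic. Now factor $h|_{P}$ as
\begin{equation*}
P\overset{\id}{\longrightarrow}P_{\iota_{1}}
\overset{\id}{\longrightarrow}P_{\iota_{0}}
\overset{h}{\longrightarrow}M'.
\end{equation*}
The first map is approximable near $K$ by Lemma \ref{lift}, and the second by
Proposition \ref{regular}. The third is a smooth embedding.
\end{proof}

In the definition of local approximability, the neighborhoods can be
arbitrarily small. The HAT lets us choose them in advance, and so we can pass to
limits.

\begin{corollary}\label{closed}
If a homeomorphism of $\R^{n}$ is a limit of locally approximable homeomorphisms
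of $\R^{n}$, then it is locally approximable.
\end{corollary}

\begin{proof}
By the HAT, each term of the sequence is approximable near any given closed
ball. Take a diagonal sequence on the interior of that ball.
\end{proof}

\section{Gluing $C^{0}$--Close Charts}\label{sec AFT}

In this section we deduce the AFT from the following lemma, which is proved in
Appendix A.

\begin{lemma}\label{extension}
\emph{(Extension Lemma)} Let $U$ be an open subset of a smooth manifold $M$, and
let $K\subset U$ be compact. Let $g_{\alpha}:U\to M$ be locally approximable
embeddings that converge to the inclusion. Then for all large $\alpha$ there are
locally approximable homeomorphisms $G_{\alpha}$ of $M$ with the following
properties.
\begin{enumerate}
\item $G_{\alpha}=g_{\alpha}$ on a neighborhood of $K$ that does not depend on
$\alpha$.
\item The $G_{\alpha}$ are supported in a fixed compact subset of $U$, and they
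converge to the identity.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{smooth near}
Suppose that a locally approximable homeomorphism $h:M\to M'$ is approximable
near $K$. Then $h$ is homotopic to a locally approximable homeomorphism that is
a smooth embedding on a neighborhood of $K$.
\end{corollary}

\begin{proof}
Let $f_{\alpha}$ be smooth embeddings that converge to $h$ near $K$. Apply the
Extension Lemma to $h^{-1}f_{\alpha}$, and take $hG_{\alpha}$ for a large
$\alpha$.
\end{proof}

\subsection{The Limit Atlas}

Let $M\in\M(n)$, and let $\varphi$ be one of its charts. Since a segment that
leaves $\varphi(B(x,s))$ must cross $\varphi(\partial B(x,s))$,
\begin{equation}\label{ball incl}
B(\varphi(x),r)\subset\varphi(B(x,s))\quad\text{whenever}\quad
\omega(r)<s<1-|x|.
\end{equation}
Fix $r>0$ with $\omega(r)<\frac12$. By \eqref{ball incl}, every $r$--ball of $M$
is covered by $c=c(\omega,n)$ balls of radius $\frac r4$. If $B(p,t)$ is covered
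by $l$ balls of radius $\frac r4$, then $B(p,t+\frac r2)$ is covered by the
concentric $r$--balls, and hence by $cl$ balls of radius $\frac r4$. It follows
that there is an $m=m(\omega,D,n)$ so that $M$ has charts
$\varphi_{1},\dots,\varphi_{m}$ for which the sets $\varphi_{j}(B(0,\frac12))$
cover.

Now let $\{M_{\alpha}\}$ be a sequence in $\M(n)$, with charts
$\varphi_{j}^{\alpha}$ as above. By Gromov's compactness criterion and the
Arzel\`a--Ascoli Theorem, we can pass to a subsequence so that $M_{\alpha}$
converges to a compact space $X$ and each $\varphi_{j}^{\alpha}$ converges
uniformly to an embedding $\psi_{j}$ of the closed unit ball into $X$. Here
distances are measured in a metric on $X\amalg\coprod_{\alpha}M_{\alpha}$ that
realizes the convergence. Set
\begin{equation*}
U_{j}=\psi_{j}(B(0,1))\quad\text{and}\quad
C_{j}=\psi_{j}\bigl(\bar B(0,\tfrac12)\bigr).
\end{equation*}
The $C_{j}$ cover $X$. By \eqref{ball incl}, each $U_{j}$ is open, and the
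following holds.
\begin{equation}\label{chart conv}
\begin{gathered}
\text{If }q_{\alpha}\in M_{\alpha}\text{ and }q_{\alpha}\to q\in U_{j},
\text{ then }(\varphi_{j}^{\alpha})^{-1}(q_{\alpha})\\
\text{is defined for large }\alpha\text{ and converges to }\psi_{j}^{-1}(q).
\end{gathered}
\end{equation}
So $X$ is a closed topological manifold, and each $\psi_{l}^{-1}\psi_{j}$ is
locally the limit of the smooth embeddings
$(\varphi_{l}^{\alpha})^{-1}\varphi_{j}^{\alpha}$. By Lemma \ref{pseudo}, it
therefore makes sense to call an embedding of an open subset of $X$ locally
approximable if it is so in the charts $\psi_{j}$.

\subsection{Assembling the Homeomorphisms}

Call a compact set $A\subset X$ \emph{good} if it has an open neighborhood $U$
with locally approximable embeddings $f_{\alpha}:U\to M_{\alpha}$, defined for
large $\alpha$, that converge to the inclusion $U\to X$. Each $C_{j}$ is good,
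as one sees from the maps
\begin{equation*}
f_{j}^{\alpha}=\varphi_{j}^{\alpha}\circ\psi_{j}^{-1}:
U_{j}\longrightarrow M_{\alpha}.
\end{equation*}

\begin{lemma}\label{glue}
If $A$ is good, then so is $A\cup C_{j}$.
\end{lemma}

\begin{proof}
Let $f_{\alpha}:U\to M_{\alpha}$ be the embeddings for $A$. Let $O$ be a
neighborhood of $A\cap C_{j}$ whose closure lies in $U\cap U_{j}$. By
\eqref{chart conv}, the maps
\begin{equation*}
g_{\alpha}=(f_{j}^{\alpha})^{-1}\circ f_{\alpha}:O\longrightarrow U_{j}
\end{equation*}
are defined for large $\alpha$ and converge to the inclusion. Give $U_{j}$ the
smooth structure of $\psi_{j}$, and apply the Extension Lemma with
$K=A\cap C_{j}$. The resulting embeddings
$f_{\alpha}'=f_{j}^{\alpha}G_{\alpha}:U_{j}\to M_{\alpha}$ are locally
approximable, converge to the inclusion, and agree with $f_{\alpha}$ on a fixed
neighborhood $O'\subset O$ of $A\cap C_{j}$.

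Choose neighborhoods $O_{A}$ of $A$ and $O_{C}$ of $C_{j}$ with
\begin{equation*}
\bar O_{A}\subset U,\qquad\bar O_{C}\subset U_{j},\qquad\text{and}\qquad
\bar O_{A}\cap\bar O_{C}\subset O'.
\end{equation*}
Let $F_{\alpha}$ be $f_{\alpha}$ on $O_{A}$ and $f_{\alpha}'$ on $O_{C}$. We only
need to check that $F_{\alpha}$ is injective. There is a $\delta>0$ so that
every point of $O_{C}$ within $\delta$ of $O_{A}$ lies in $O'$. Suppose that
$a\in O_{A}$, $b\in O_{C}$, and $F_{\alpha}(a)=F_{\alpha}(b)$. For large
$\alpha$ this forces $\dist(a,b)<\delta$. Then $b\in O'$, so
$f_{\alpha}(a)=f_{\alpha}(b)$ and $a=b$.
\end{proof}

\begin{proof}[Proof of the AFT]
Given a sequence in $\M(n)$, pass to a subsequence as above. By Lemma
\ref{glue}, $X$ is good. An embedding $X\to M_{\alpha}$ has open and closed
image, so it is a homeomorphism. Thus for all large $\alpha$ and $\beta$, the
composition $M_{\alpha}\to X\to M_{\beta}$ is a locally approximable
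homeomorphism. In particular, no sequence in $\M(n)$ consists of pairwise
inequivalent manifolds.
\end{proof}

\section{Spheres of Square Zero}\label{sec spin}

Here we prove Theorem \ref{rigid} for $M=N\#(S^{2}\times S^{2})$. We connect a
null-homotopic self-map of the punctured manifold to the identity by a finite
sequence of immersions. We then carry an embedded copy of $M^{\circ}$ through
the corresponding pulled back smooth structures.

\subsection{The Spheres and the Immersions}

Orient $M$ and set $H=H_{2}(M;\Z)$. Call a sphere $S\subset M$ \emph{standard}
if it is the image of $S^{2}\times\{\mathrm{pt}\}$ or
$\{\mathrm{pt}\}\times S^{2}$ under a diffeomorphism of $M$. By Fact
\ref{F Wall}, the classes of standard spheres generate $H$. Since the
intersection form is unimodular, there are standard spheres $S_{j}$ and classes
$x_{j}\in H$ so that
\begin{equation}\label{identity}
y=\sum_{j=1}^{l}(S_{j}\cdot y)\,x_{j}\quad\text{for all }y\in H.
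\end{equation}

Fix a closed ball $B\subset M$ with center $p$, and set
\begin{equation*}
M^{\circ}=M\setminus\inte B\quad\text{and}\quad V=M\setminus\{p\}.
\end{equation*}
Both spaces are homotopy equivalent to a wedge of $2$--spheres, and both have
second homology $H$. Since $M$ is spin, $V$ is parallelizable. So by Fact
\ref{F imm}, every endomorphism $u$ of $H$ is induced by an orientation
preserving immersion
\begin{equation*}
\iota_{u}:V\longrightarrow V.
\end{equation*}
We take $\iota_{\id}$ to be the identity. We take $\iota_{0}$ to have its image
in an open ball on which $h$ is a limit of smooth embeddings. Write $V_{u}$ for
$V_{\iota_{u}}$. Thus $V_{\id}$ is diffeomorphic to $M'\setminus\{h(p)\}$.

For a smooth embedding $e:M^{\circ}\to V_{u}$, let $R(e)$ be the smooth manifold
obtained from $V_{u}\setminus e(\inte M^{\circ})$ by capping its boundary with a
$4$--ball.

\begin{theorem}\label{all u}
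For $u=\id$, the following holds.
\begin{itemize}
\item[$(\ast)_{u}$] There is an orientation preserving smooth embedding
$e:M^{\circ}\to V_{u}$ that induces the identity on $H$, and there is a locally
approximable homeomorphism $\R^{4}\to R(e)$.
\end{itemize}
\end{theorem}

By \eqref{identity}, this is a consequence of the next two results.

\begin{lemma}\label{start}
$(\ast)_{0}$ holds.
\end{lemma}

\begin{proof}
By Lemma \ref{lift}, $\id:V\to V_{0}$ is approximable near $M^{\circ}$. By
Corollary \ref{smooth near}, it is homotopic to a locally approximable
homeomorphism $k$ that is a smooth embedding near $M^{\circ}$. Put
$e=k|_{M^{\circ}}$. Capping $V\setminus\inte M^{\circ}=B\setminus\{p\}$ with a
ball gives $\R^{4}$, and $k$ extends by the identity of the cap to a locally
approximable homeomorphism $\R^{4}\to R(e)$.
\end{proof}

\subsection{Crossing One Sphere}

\begin{proposition}\label{step}
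Let $S$ be a standard sphere, let $x\in H$, and set
$v(y)=u(y)+(S\cdot y)\,x$. Then $(\ast)_{u}$ implies $(\ast)_{v}$.
\end{proposition}

\begin{proof}
Let $\nu=S^{2}\times D^{2}$ be a tubular neighborhood of $S$. Since $S$ is
standard, there is an embedded sphere $T$ with $T\cdot T=0$ that meets $\nu$ in
a single fiber $\{s\}\times D^{2}$. After an isotopy we may assume that $B$ lies
in $S^{2}\times\{|z|<\frac12\}$ and misses this fiber. For
$\frac12\leq t\leq1$ set
\begin{equation*}
W_{t}=M\setminus\bigl(S^{2}\times\{|z|<t\}\bigr)\subset M^{\circ},
\qquad W=W_{1}.
\end{equation*}
Then $W$ is diffeomorphic to $N\#(S^{2}\times D^{2})$. So it is homotopy
equivalent to a wedge of $2$--spheres, and $H_{2}(W)$ maps isomorphically onto
\begin{equation*}
S^{\perp}=\{y\in H\mid S\cdot y=0\}.
\end{equation*}
Moreover, $M^{\circ}$ is obtained from $W$ by adding a collar and one
$2$--handle. The handle is attached along $\{s\}\times S^{1}$ with the product
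framing. Let $e$ be as in $(\ast)_{u}$. We first transport $e|_{W}$ to $V_{v}$,
and then we find the handle.

\medskip
\noindent\emph{Step 1: Transporting $W$.} Since $u=v$ on $S^{\perp}$, the
restrictions of $\iota_{u}$ and $\iota_{v}$ to $\inte W_{1/2}$ are homotopic. In
a parallelization of $V$, their differentials are maps to $GL^{+}(4,\R)$. These
are null-homotopic because $\pi_{2}(GL^{+}(4,\R))=0$. So by Fact \ref{F imm},
the two restrictions are regularly homotopic. By Proposition \ref{regular}, the
locally approximable homeomorphism
\begin{equation*}
\id:V_{u}\longrightarrow V_{v}
\end{equation*}
is approximable near $W$.

As $e$ induces the identity on $H$, it is homotopic to the inclusion. Hence the
inclusion of the smooth submanifold $e(W_{1/2})\subset V_{u}$ is homotopic to a
map into $W$. By the HAT and Corollary \ref{smooth near}, there is a locally
approximable homeomorphism $k:V_{u}\to V_{v}$ that is homotopic to the identity
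and is a smooth embedding near $e(W_{1/2})$. By its construction, $k$ is the
identity outside of a compact set, so it preserves orientation. Put
\begin{equation*}
f=k\circ e:M^{\circ}\longrightarrow V_{v}.
\end{equation*}
This is a topological embedding, and it is a smooth embedding near $W_{1/2}$.

\medskip
\noindent\emph{Step 2: Finding the handle.} The disk $f(\{s\}\times D^{2})$ is
smooth where $|z|\geq\frac12$. Perturb the part with $|z|<\frac23$ to get a
smoothly immersed disk $\Delta\subset V_{v}$ whose only singularities are
transverse double points. We do this in the complement of $f(W_{3/4})$. Then the
spheres
\begin{equation*}
S_{z}=f(S^{2}\times\{z\}),\qquad\tfrac34<|z|<1,
\end{equation*}
are pairwise disjoint and have trivial normal bundles. Each of them misses
$f(W)$ and meets $\Delta$ transversely in one point.

Let $\chi$ be the Euler number of the normal bundle of $\Delta$, relative to the
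product framing of its boundary. Inserting a local double point changes $\chi$
by $\pm2$, with either sign available. So we can arrange that
$\chi\in\{0,1\}$.

Now apply Norman's trick (\cite{Nor}, see also \cite[Chapter 1]{FQ}). For each
double point, choose a sphere $S_{z}$ and an arc in $\Delta$ that leaves the
double point along one of its two sheets and ends at $\Delta\cap S_{z}$. Use a
different sphere for each double point, and choose the arcs to be embedded and
disjoint. Remove small disks about the ends of the arc from the other sheet and
from $S_{z}$, and join the resulting circles by the normal circle bundle of
$\Delta$ over the arc. This removes the double point and creates no new ones. It
does not change $\chi$, since $S_{z}$ has trivial normal bundle. So we may
assume that $\Delta$ is embedded and meets $f(W)$ only in its boundary.

The sphere $\Delta\cup f(T\cap W)$ has self-intersection $\chi$. Since $V_{v}$
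is homeomorphic to $V$, its intersection form is even, and so $\chi=0$. A
regular neighborhood of $f(W)\cup\Delta$ therefore gives a smooth embedding
\begin{equation*}
e':M^{\circ}\longrightarrow V_{v}
\end{equation*}
that agrees with $f$ near $W$.

\medskip
\noindent\emph{Step 3: Verifying $(\ast)_{v}$.} The map $e'$ preserves
orientation, so $e'_{\ast}$ preserves the intersection form. It fixes
$S^{\perp}$ pointwise. Thus $e'_{\ast}T-T$ is orthogonal to $S^{\perp}$, so it
equals $cS$ for some $c\in\Z$. From
\begin{equation*}
0=(T+cS)\cdot(T+cS)=2c\,(S\cdot T)
\end{equation*}
we get $c=0$. Since $H=S^{\perp}\oplus\Z T$, we conclude that $e'_{\ast}$ is the
identity.

Finally, the union of $\nu\setminus\inte B$ and $D^{3}\times S^{1}$ along
$S^{2}\times S^{1}$ is a $4$--ball. Hence
\begin{align*}
R(e)&\cong\bigl(V_{u}\setminus e(\inte W)\bigr)\cup(D^{3}\times S^{1})
\quad\text{and}\\
R(e')&\cong\bigl(V_{v}\setminus e'(\inte W)\bigr)\cup(D^{3}\times S^{1}),
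\end{align*}
where the gluing maps are $e|_{\partial W}$ and $e'|_{\partial W}$. Since
$k\circ e=e'$ near $W$, $k$ extends by the identity of $D^{3}\times S^{1}$ to a
locally approximable homeomorphism $R(e)\to R(e')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Homotopy spheres were treated in the introduction. In the remaining case,
Theorem \ref{all u} gives a smooth embedding
$e:M^{\circ}\to M'\setminus\{h(p)\}$. So $M'=M\#\Sigma$, where $\Sigma$ is a
closed manifold with $\Sigma\setminus\{\mathrm{pt}\}=R(e)$. There is a locally
approximable homeomorphism $R(e)\to\R^{4}$. As $R(e)$ is contractible, the HAT
shows that $\Sigma^{\circ}\subset R(e)$ embeds smoothly in $\R^{4}$. Hence
$\Sigma$ is invertible.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem \ref{main}]
Let $N,N'\in\M(4)$ be simply connected and spin, and suppose that there is a
locally approximable homeomorphism $N\to N'$. By Corollary \ref{smooth near}, we
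can take it to be a smooth embedding near a point. Forming the connected sums
there, we get a locally approximable homeomorphism
\begin{equation*}
N\#(S^{2}\times S^{2})\longrightarrow N'\#(S^{2}\times S^{2}).
\end{equation*}
Now combine Theorem \ref{rigid} with the AFT.
\end{proof}

\section{Charts on Invertible Spheres}\label{sec inv}

In this section we show that $C^{0}$ bounds do not detect invertible summands,
and we deduce Theorem \ref{sharp}.

\begin{proposition}\label{invertible}
There are $\omega$ and $D$ so that every $\Sigma\in\mathcal{I}$ has a Riemannian
metric that belongs to $\M(4)$.
\end{proposition}

\begin{proof}
Since $\mathcal{I}$ is countable, we can list its elements as $\Sigma_{i}$,
$i\geq100$, with repetitions if it is finite. Set $\ell=\frac{\pi}{4i}$, and fix
a point $x_{0}$ on the equator of the unit sphere $S^{4}$. Form
$M_{i}\cong\Sigma_{i}$ by replacing $B(x_{0},\frac{\ell}{10})$ with
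$\Sigma_{i}^{\circ}$. Extend the round metric so that the new piece has diameter
less than $\ell$. Let $c_{i}:M_{i}\to S^{4}$ be the identity away from the new
piece and send the new piece into the ball that it replaces. Then $c_{i}$
changes distances by at most $2\ell$.

Let $C\subset S^{4}$ be the closed ball of radius $\frac{3\pi}{4}$ about one of
the poles. Divide the meridian from $x_{0}$ to the other pole by points
$x_{0},x_{1},\dots,x_{2i}$ at consecutive distance $\ell$. Form a manifold $Y$
by replacing $B(x_{j},\frac{\ell}{10})$ with $\Sigma_{i}^{\circ}$ for even $j$
and with $(\Sigma_{i}^{-1})^{\circ}$ for odd $j$. The ball of radius
$\frac{3\ell}{4}$ about the midpoint of $x_{j}$ and $x_{j+1}$ then contains one
summand of each kind. So the corresponding part of $Y$ is diffeomorphic to that
ball, relative to a neighborhood of the boundary.

Cancelling the pairs $(x_{1},x_{2}),\dots,(x_{2i-1},x_{2i})$ in this way
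identifies $Y$ with $M_{i}$. Cancelling the pairs
$(x_{0},x_{1}),\dots,(x_{2i-2},x_{2i-1})$ identifies $Y$ with the result of
inserting $\Sigma_{i}$ at $x_{2i}$ alone, and that manifold contains $C$. In
each case the balls used are disjoint. Composing the two identifications gives a
smooth embedding $f_{i}:C\to M_{i}$ with
\begin{equation*}
\dist(c_{i}f_{i}(z),z)\leq4\ell\quad\text{for all }z\in C.
\end{equation*}
The composition is onto $M_{i}$ and moves all points by at most $4\ell$, as
measured in $S^{4}$. So every point of $M_{i}$ that lies over the closed
hemisphere concentric with $C$ is $f_{i}(z)$ for some $z$ with
$\bar B(z,\frac14)\subset C$.

Each $f_{i}$ is an embedding of a compact set, and it changes distances by at
most $10\ell$, which tends to $0$ as $i\to\infty$. Hence the $f_{i}$ and their
inverses have a common modulus of continuity. Using both poles, the maps
$w\mapsto f_{i}(\exp_{z}(w/4))$ are the required charts.
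\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By the proof of Theorem \ref{main}, the closed manifolds in either of its parts
all have the form $M\#\Sigma$, where $M$ comes from a finite list and
$\Sigma\in\mathcal{I}$. This gives the first assertion. Proposition
\ref{invertible} gives the second.
\end{proof}

\section{Appendix A: How to Extend $C^{0}$--Small Embeddings}\label{appA}

We prove the Extension Lemma by making the embedding periodic, compressing the
result into a ball, and inducting over a triangulation. The only step that is
not a finite composition is the compression, and there we use Corollary
\ref{closed}.

\subsection{Wrapping and Compressing}

Write points of $\R^{n}$ as $(x,y)\in\R^{k}\times\R^{n-k}$. Throughout this
subsection,
\begin{equation*}
g_{\alpha}:\R^{k}\times(-10,10)^{n-k}\longrightarrow\R^{n}
\end{equation*}
are locally approximable embeddings that converge uniformly to the inclusion and
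are the identity where $|x|\geq1$. When $k=0$ the last condition is vacuous.

\begin{lemma}\label{wrap}
\emph{(Wrapping Lemma)} For large $\alpha$ there are locally approximable
homeomorphisms $\hat g_{\alpha}$ of $\R^{n}$ that agree with $g_{\alpha}$ on
$\R^{k}\times[-1,1]^{n-k}$, are the identity where $|x|\geq1$, and converge
uniformly to the identity.
\end{lemma}

\begin{proof}
We enlarge the range of one $y$--coordinate at a time to all of $\R$. Call this
coordinate $t$. Suppose that $g=g_{\alpha}$ is defined on $Z\times(-9,9)$, where
$Z$ is the product of the ranges of the other coordinates. Let $Z'$ be obtained
from $Z$ by trimming $\frac1n$ from both ends of each bounded factor.

A diffeomorphism $q$ of $\R$ acts on $\R^{n}$ through the coordinate $t$, and we
write $g^{q}=q^{-1}gq$. Set $\tau(t)=t-6$, and fix a diffeomorphism $q$ with
\begin{equation*}
q(t)=t-6\ \text{ for }t\leq2.5\qquad\text{and}\qquad
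q(t)=t\ \text{ for }t\geq3.5.
\end{equation*}
By Fact \ref{F inverse}, for large $\alpha$ the embedding
\begin{equation*}
w=g\circ(g^{q})^{-1}\circ g^{\tau}
\end{equation*}
is defined on $Z'\times(1,5)$, and it converges uniformly to the inclusion. It
is locally approximable, and it is the identity where $|x|\geq1$.

For large $\alpha$ we have $g^{q}=g^{\tau}$ where $0<t<2.45$, and $g^{q}=g$
where $3.55<t<6$. Therefore
\begin{equation*}
w=g\ \text{ for }1<t<2.4\qquad\text{and}\qquad
w=g^{\tau}\ \text{ for }3.6<t<5.
\end{equation*}
So there is a unique map $g':Z'\times\R\to\R^{n}$ that commutes with $\tau$,
equals $g$ for $|t|<2.4$, and equals $w$ for $1<t<5$. It is injective on
$Z'\times J$ for every interval $J$ of length $1$. Hence it is injective as soon
as it moves points by less than $\frac12$.

Replace $g$ by $g'$ and go on to the next coordinate. After $n-k$ steps we have
an embedding of $\R^{n}$ with bounded displacement. It is open and proper, so it
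is a homeomorphism.
\end{proof}

\begin{lemma}\label{handle}
\emph{(Handle Lemma)} For large $\alpha$ there are locally approximable
homeomorphisms $G_{\alpha}$ of $\R^{n}$ that agree with $g_{\alpha}$ on
$\R^{k}\times[-1,1]^{n-k}$, are supported in
$\{|x|\leq1\}\cap\bar B(0,n+3)$, and converge uniformly to the identity.
\end{lemma}

\begin{proof}
Put $a=n+3$. Let $r:[0,\infty)\to[0,a)$ be a concave diffeomorphism with
$r(s)=s$ for $s\leq n+2$, and define
\begin{equation*}
\rho:\R^{n}\longrightarrow B(0,a),\qquad\rho(z)=r(|z|)\frac{z}{|z|}.
\end{equation*}
By concavity, $|d\rho_{z}|=r(|z|)/|z|$. This quantity is at most $1$ and is
nonincreasing in $|z|$.

Let $\hat g=\hat g_{\alpha}$ be as in the Wrapping Lemma, with $\alpha$ so large
that $\hat g$ moves points by at most $1$. Set
\begin{equation*}
G=G_{\alpha}=
\begin{cases}
\rho\hat g\rho^{-1} & \text{on }B(0,a),\\
\id & \text{elsewhere.}
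\end{cases}
\end{equation*}
This is a bijection, and its maximal displacement is at most that of $\hat g$.
Since $\rho^{-1}$ multiplies each vector by a scalar $\geq1$, $G$ is the
identity where $|x|\geq1$. Since $\rho$ is the identity on $\bar B(0,n+2)$, $G$
agrees with $g_{\alpha}$ on $\{|x|\leq1\}\times[-1,1]^{n-k}$.

It remains to show that $G$ is continuous and locally approximable. For $j>2$,
let $r_{j}$ be a concave diffeomorphism of $[0,\infty)$ onto itself that agrees
with $r$ on $[0,j]$. Let $\rho_{j}$ be the corresponding radial diffeomorphism
of $\R^{n}$. Then
\begin{equation*}
G^{j}=\rho_{j}\hat g\rho_{j}^{-1}
\end{equation*}
is a locally approximable homeomorphism of $\R^{n}$, and it agrees with $G$ on
$\bar B(0,r(j-1))$. For $|z|\geq j-2$, both $|d\rho_{z}|$ and
$|d(\rho_{j})_{z}|$ are at most $\frac{a}{j-2}$. So outside of
$\bar B(0,r(j-1))$, both $G^{j}$ and $G$ move points by at most
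$\frac{a}{j-2}$.

Thus $G^{j}\to G$ uniformly. It follows that $G$ is a compactly supported
continuous bijection, and hence a homeomorphism. By Corollary \ref{closed}, it
is locally approximable.
\end{proof}

\subsection{Proof of the Extension Lemma}

Triangulate $U$ smoothly, and take a finite subcomplex that contains $K$. We add
its simplices one at a time, in order of dimension. Suppose that for large
$\alpha$, $g_{\alpha}$ is the identity on a fixed open neighborhood $O$ of a
finite subcomplex $L$, which is empty at the start. Let $\sigma$ be a
$k$--simplex that is not in $L$ and has $\partial\sigma\subset L$.

The interior of $\sigma$ has a tubular neighborhood in $U\setminus L$, which we
identify with $\R^{k}\times\R^{n-k}$ so that
$\inte\sigma=\R^{k}\times\{0\}$. The set $\sigma\setminus O$ is compact. So
after rescaling first $x$ and then $y$, we may assume that
\begin{equation*}
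\{|x|\geq1\}\times\{0\}\subset O\qquad\text{and}\qquad
\{1\leq|x|\leq3\}\times[-10,10]^{n-k}\subset O.
\end{equation*}
Restrict $g_{\alpha}$ to $\{|x|\leq3\}\times(-10,10)^{n-k}$, and extend the
restriction by the identity where $|x|\geq3$. For large $\alpha$ this is an
embedding to which the Handle Lemma applies. Extend the resulting homeomorphism
by the identity to a homeomorphism $G_{\alpha}^{\sigma}$ of $M$.

The maps $G_{\alpha}^{\sigma}$ are supported in a fixed compact subset $Q$ of
the tubular neighborhood, with $Q\subset\{|x|\leq1\}$. So
$(G_{\alpha}^{\sigma})^{-1}g_{\alpha}$ is the identity on
\begin{equation*}
(O\setminus Q)\cup\bigl(\{|x|<2\}\times(-1,1)^{n-k}\bigr),
\end{equation*}
which is a fixed neighborhood of $L\cup\sigma$. These embeddings are again
locally approximable and converge to the inclusion. We use them in place of the
$g_{\alpha}$ and continue.

If the simplices are $\sigma_{1},\dots,\sigma_{l}$, then
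$G_{\alpha}=G_{\alpha}^{\sigma_{1}}\circ\dots\circ G_{\alpha}^{\sigma_{l}}$ has
the required properties. \qed

\section{Appendix B: Notation and Standard Facts}\label{appB}

Unless we say otherwise, manifolds are smooth and have no boundary, and
convergence of maps is uniform on compact sets. An embedding is only assumed to
be topological unless it is called smooth. Immersions are smooth, and isotopies
start at the identity. We write $B(x,r)$ for the open ball and $\bar B(x,r)$ for
the closed ball. We use the following facts.

\begin{enumerate}
\item\label{F inverse} Suppose that an embedding $g$ of an open set
$U\subset\R^{n}$ into $\R^{n}$ moves points by at most $\delta$. By Brouwer's
Fixed Point Theorem, $g(U)$ contains every $z$ with
$\bar B(z,\delta)\subset U$. It follows that if embeddings $f_{i}:O\to M$
between $n$--manifolds converge to an embedding $f$, then each compact subset of
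$f(O)$ lies in $f_{i}(O)$ for large $i$, and $f_{i}^{-1}\to f^{-1}$ uniformly on
it.

\item\label{F frag} (Fragmentation, see \cite[Chapter 2]{Ban}) Given an open
cover of $M$, the final map of a compactly supported smooth isotopy is a finite
composition of diffeomorphisms, each of which has compact support in a member of
the cover.

\item\label{F imm} (Smale--Hirsch Theorem in codimension zero, \cite{Phi}) Let
$P$ and $M$ be $n$--manifolds, and suppose that no component of $P$ is compact.
Then $\iota\mapsto d\iota$ induces a bijection from regular homotopy classes of
immersions $P\to M$ to homotopy classes of fiberwise isomorphisms $TP\to TM$.

\item\label{F Wall} (\cite{Wall}) Let $N$ be a closed, simply connected
$4$--manifold, and let $a$ and $b$ be the classes of the two factors in
$N\#(S^{2}\times S^{2})$, with $a\cdot b=1$. If $x\in H_{2}(N)$ and
$x\cdot x=2m$, then some diffeomorphism of $N\#(S^{2}\times S^{2})$ carries $a$
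to $a+x-mb$.

\item (\cite{Cerf}) Every diffeomorphism of $S^{3}$ extends over the $4$--ball.
So capping a boundary $3$--sphere is well defined, and a separating $3$--sphere
gives a connected sum decomposition. In particular, a closed, connected,
oriented $4$--manifold $\Sigma$ is invertible if and only if $\Sigma^{\circ}$
embeds smoothly in $\R^{4}$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AC} M. Anderson and J. Cheeger, \emph{$C^{\alpha}$-compactness for
manifolds with Ricci curvature and injectivity radius bounded below},
J. Differential Geom. \textbf{35} (1992), 265--281.

\bibitem{Ban} A. Banyaga, \emph{The structure of classical diffeomorphism
groups}, Kluwer, Dordrecht, 1997.

\bibitem{Cerf} J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de
dimension trois $(\Gamma_{4}=0)$}, Lecture Notes in Math. \textbf{53}, Springer,
1968.

\bibitem{Cern} A. V. \v{C}ernavski\u{\i}, \emph{Local contractibility of the
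group of homeomorphisms of a manifold}, Mat. Sb. \textbf{79} (1969), 307--356.

\bibitem{Ch} J. Cheeger, \emph{Finiteness theorems for Riemannian manifolds},
Amer. J. Math. \textbf{92} (1970), 61--74.

\bibitem{CK} J. Cheeger and J. Kister, \emph{Counting topological manifolds},
Topology \textbf{9} (1970), 149--151.

\bibitem{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and
the codimension $4$ conjecture}, Ann. of Math. \textbf{182} (2015), 1093--1165.

\bibitem{Cond} \emph{Conditional consequences of the proposed exotic
four-spheres for four-manifolds and solenoids}, preprint, arXiv:2612.09805.

\bibitem{DS} S. Donaldson and D. Sullivan, \emph{Quasiconformal $4$-manifolds},
Acta Math. \textbf{163} (1989), 181--252.

\bibitem{EK} R. Edwards and R. Kirby, \emph{Deformations of spaces of
imbeddings}, Ann. of Math. \textbf{93} (1971), 63--88.

\bibitem{FQ} M. Freedman and F. Quinn, \emph{Topology of $4$-manifolds},
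Princeton Univ. Press, 1990.

\bibitem{GPW} K. Grove, P. Petersen, and J.-Y. Wu, \emph{Geometric finiteness
theorems via controlled topology}, Invent. Math. \textbf{99} (1990), 205--213;
erratum, \textbf{104} (1991), 221--222.

\bibitem{Kir} R. Kirby, \emph{Stable homeomorphisms and the annulus conjecture},
Ann. of Math. \textbf{89} (1969), 575--582.

\bibitem{KS} R. Kirby and L. Siebenmann, \emph{Foundational essays on
topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies
\textbf{88}, Princeton Univ. Press, 1977.

\bibitem{Las} R. Lashof, \emph{The immersion approach to triangulation and
smoothing}, Proc. Sympos. Pure Math. \textbf{22}, Amer. Math. Soc., 1971,
131--164.

\bibitem{MMP} C. Manolescu, M. Marengon, and L. Piccirillo, \emph{Relative genus
bounds in indefinite four-manifolds}, Math. Ann. \textbf{390} (2024),
1481--1506.

\bibitem{Maz} B. Mazur, \emph{On embeddings of spheres}, Bull. Amer. Math. Soc.
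\textbf{65} (1959), 59--65.

\bibitem{Moi} E. Moise, \emph{Geometric topology in dimensions $2$ and $3$},
Springer, 1977.

\bibitem{Mu} S. M\"uller, \emph{Uniform approximation of homeomorphisms by
diffeomorphisms}, arXiv:0901.1002.

\bibitem{Nor} R. Norman, \emph{Dehn's lemma for certain $4$-manifolds}, Invent.
Math. \textbf{7} (1969), 143--147.

\bibitem{Phi} A. Phillips, \emph{Submersions of open manifolds}, Topology
\textbf{6} (1967), 171--206.

\bibitem{PW} C. Pro and F. Wilhelm, \emph{Stability, finiteness and dimension
four}, arXiv:2006.02450.

\bibitem{Shi} Y. Shikata, \emph{On a distance function on the set of
differentiable structures}, Osaka J. Math. \textbf{3} (1966), 65--79.

\bibitem{Sie} L. Siebenmann, \emph{Deformation of homeomorphisms on stratified
sets}, Comment. Math. Helv. \textbf{47} (1972), 123--163.

\bibitem{Sul} D. Sullivan, \emph{Hyperbolic geometry and homeomorphisms},
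Geometric Topology (Athens, Ga., 1977), Academic Press, 1979, 543--555.

\bibitem{Wall} C. T. C. Wall, \emph{Diffeomorphisms of $4$-manifolds}, J. London
Math. Soc. \textbf{39} (1964), 131--140.

\end{thebibliography}

\end{document}
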